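\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Pro}{\mathbf P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title{On the reduction of the Grothendieck--Serre conjecture to simply connected group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

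\begin{abstract}
Let $\cO$ be the semi-local ring of a smooth variety at finitely many closed points. Panin proved that the Grothendieck--Serre conjecture for reductive $\cO$-group schemes follows from its semi-simple simply connected case. We give a short proof of this theorem over an arbitrary base field, finite fields included. The method is to move one cycle on a flag scheme away from the closed fibres, and then to apply a norm principle for cocharacters over the fraction field. Both steps are proved in full. No presentation lemma, relative curve or equating of group schemes is used. The argument also gives Panin's purity theorem for $C/\mu(G)$, for every morphism $\mu$ from a reductive group scheme $G$ to a torus $C$.
\end{abstract}

\section{Introduction}

As in \cite[Exp.~XIX, 2.7]{SGA3}, reductive group schemes are smooth and affine, with connected reductive geometric fibres. For such a group scheme $G$, let $G^{sc}$ denote the simply connected cover of its derived group. The Grothendieck--Serre conjecture predicts that a principal $G$-bundle over a regular semi-local domain is trivial as soon as it is trivial over the fraction field.

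{\it In the whole paper $k$ is a field, $X$ is an irreducible $k$-smooth affine variety, $\cO$ is its semi-local ring at closed points $x_1,\dots,x_m$, and $K=k(X)$.} Our aim is a simple proof of the following result.

\begin{thm}\label{Main}
Let $G$ be a reductive $\cO$-group scheme. Every principal $G$-bundle over $\cO$ which is trivial over $K$ is induced by a principal $G^{sc}$-bundle over $\cO$ which is trivial over $K$. In particular, if the map
$$H^1_{\et}(\cO,G^{sc})\to H^1_{\et}(K,G^{sc})$$
has trivial kernel, then so does the map
$$H^1_{\et}(\cO,G)\to H^1_{\et}(K,G).$$
\end{thm}

For finite $k$ this contains the main theorem of Panin's paper \cite[Thm.~1.0.1]{Pa3}, where the hypothesis is imposed on all such rings and all semi-simple simply connected group schemes.

We deduce Theorem \ref{Main} from an approximation theorem. For a height one prime $\fp\subset\cO$, write $\hat\cO_\fp$ for the completion of $\cO_\fp$ and $\hat K_\fp$ for its fraction field.

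\begin{thm}\label{Approx}
Let $\mu:G\to C$ be a morphism of $\cO$-group schemes, where $G$ is reductive and $C$ is a torus. For each height one prime $\fp\subset\cO$ let an element $g_\fp\in G(\hat K_\fp)$ be given, with $g_\fp=1$ for all but finitely many $\fp$. Then there is a $g\in G(K)$ such that
$$\mu(g)\in\mu(g_\fp)\cdot C(\hat\cO_\fp)\quad\text{for all }\fp .$$
\end{thm}

\begin{cor}[Purity]\label{Purity}
For $\mu$ as in Theorem \ref{Approx}, one has in $C(K)$
$$\bigcap_{\mathrm{ht}\,\fp=1}C(\cO_\fp)\cdot\mu(G(K))=C(\cO)\cdot\mu(G(K)).$$
\end{cor}

This is Theorem A of \cite{Pa3}, without the assumptions that $\mu$ is smooth and has reductive kernel.

Panin obtained the reduction and the purity theorem in \cite{Pa2} for infinite $k$ and in \cite{Pa3} for finite $k$; see also \cite{Pa4}. The most direct earlier reduction known to us is that of \v{C}esnavi\v{c}ius and Fedorov \cite[\S5]{CF}. The formulation of Theorem \ref{Main} as a lifting statement is theirs. Their result also covers unramified rings of mixed characteristic, which we do not treat. Recently Liu \cite{Li} proved the conjecture itself for unramified rings, starting from a family of bundles built in \cite{CF}. For quasi-split $G$ there is a short group-theoretic reduction \cite[Prop.~2.2]{Ce1}.

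For general $G$ these proofs all rest on one geometric construction. One fibres $X$ into curves by a presentation lemma and obtains a relative curve over $\cO$. One then passes to an \'etale cover on which two pull-backs of $G$ agree, adjusts that cover if the residue fields are finite, and maps it suitably to the affine line over $\cO$. The proof below avoids this whole construction. Its only geometric step is an easy case of Chow's moving lemma, proved by a general linear projection over $k$. That lemma concerns an abelian group, so a finite field $k$ costs only a short transfer argument.

The tools are classical. Special cocharacters, their relation to flag varieties and the norm principle of Section \ref{SectPrinciple} come from the work of Gille \cite{Gi1} and Merkurjev \cite{Me}; see also \cite[\S2]{GS}. We include a proof which allows inseparable extensions. Its patching argument is of the same kind as the proof of homotopy invariance in \cite{Pa3}. Lemma \ref{Chow} and its method are Chow's (see \cite{Ro}, \cite[\S11.4]{Fu}). Moving arguments on a quadric over a semi-local ring were applied to the isotropy of quadratic forms in \cite{Pa1}, and recently in \cite{Tu}. For a torus, our argument becomes the construction of divisors by norms that goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Our contribution is the observation that Chow's lemma and this norm principle together give Theorem \ref{Approx}.

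Apart from generalities on group schemes, patching and cycles, we quote four results. Three of them concern discrete valuation rings or the affine line over a field (Theorems \ref{Cartan}, \ref{Line} and \ref{Nis}). The fourth is Grothendieck's injectivity theorem for the Brauer group (Theorem \ref{Brauer}). All but the first, the Cartan decomposition, are quoted in \cite{Pa3} as well.

Here is the plan. Section \ref{SectNorms} sets up norms and valuations for a torus. Section \ref{SectPrinciple} contains the norm principle and Section \ref{SectMoving} the moving lemma. Theorem \ref{Approx} and Corollary \ref{Purity} are proved in Section \ref{SectApprox}, and Theorem \ref{Main} in Section \ref{SectMain}. Section \ref{SectExample} gives an example. All three statements are obvious if $\dim X=0$, so we assume that $n:=\dim X\geq1$. In particular, $K$ is infinite.

\section{Norms and valuations}\label{SectNorms}

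Fix $\mu:G\to C$ as in Theorem \ref{Approx}. {\it All rings and fields in this section are $\cO$-algebras.} Let $\Lambda=\Hom(\Gm,C)$ be the scheme of cocharacters of $C$, with its group law written additively. A torus over a normal noetherian scheme is split by a finite \'etale cover \cite[Exp.~X, 5.16]{SGA3}. Hence the connected components of its scheme of cocharacters are finite \'etale over the base. In particular, $\Lambda(A)=\Lambda(\kappa)$ for a complete local ring $A$ with residue field $\kappa$.

For a finite locally free $A$-algebra $B$ there is a norm homomorphism $N_{B/A}:C(B)\to C(A)$. For a split torus it is the usual norm in each coordinate, and in general it is obtained by descent. It is transitive, commutes with base change, is multiplicative with respect to decompositions $B=B_1\times B_2$, and satisfies
\begin{equation}\label{Projection}
N_{B/A}(\nu(b))=\nu(N_{B/A}(b))\qquad\text{for }\nu\in\Lambda(A),\ b\in B^\times .
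\end{equation}
For a finite field extension $L/F$ and $\nu\in\Lambda(L)$, define $\Tr_{L/F}\nu\in\Lambda(F)$ by
$$(\Tr_{L/F}\nu)(u)=N_{L\otimes_FA/A}(\nu(u))\qquad\text{for $F$-algebras $A$ and }u\in A^\times .$$
These trace maps are transitive too.

Let $A$ be a complete discrete valuation ring with uniformizer $\varpi$ and residue field $\kappa$. Every $c\in C(\Frac A)$ can be written uniquely as $c_0\cdot\nu(\varpi)$ with $c_0\in C(A)$ and $\nu\in\Lambda(A)=\Lambda(\kappa)$. This is clear for a split torus, and the general case follows by Galois descent from an unramified extension. The rule $c\mapsto\nu$ is a homomorphism
$$v:C(\Frac A)\to\Lambda(\kappa)$$
with kernel $C(A)$, independent of $\varpi$. We call it the {\it valuation}.

Now let $A$ be a normal noetherian domain. Completing at a height one prime $\fp$, we get a valuation $v_\fp:C(\Frac A)\to\Lambda(k(\fp))$. Since $A=\bigcap_\fp A_\fp$ and $A_\fp=\hat A_\fp\cap\Frac A$, every affine $A$-scheme $V$ satisfies
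\begin{equation}\label{Hartogs}
V(A)=\{s\in V(\Frac A)\ :\ s\in V(\hat A_\fp)\text{ for all $\fp$ of height one}\}.
\end{equation}
In particular, $C(A)$ is the common kernel of the $v_\fp$.

\begin{lem}\label{ValNorm}
Let $A\subset B$ be a finite locally free extension of normal noetherian domains. Let $\fq=bB$ be a non-zero principal prime ideal, put $\fp=\fq\cap A$, and assume that $k(\fp)=k(\fq)$. For $\nu\in\Lambda(B)$ set $c=N_{\Frac B/\Frac A}(\nu(b))$. Then $v_\fp(c)=\nu_{k(\fq)}$, and $c$ has valuation zero at every other height one prime of $A$.
\end{lem}

\begin{proof}
For a height one prime $\fp'$ of $A$, the ring $B\otimes_A\hat A_{\fp'}$ is the product of the rings $\hat B_{\fq'}$ with $\fq'$ over $\fp'$. If $\fq'\neq\fq$, then $b$ is a unit in $\hat B_{\fq'}$, so this factor contributes nothing to $v_{\fp'}(c)$. The rings $\hat A_\fp$ and $\hat B_\fq$ have the same residue field. Therefore the image of $\nu$ in $\Lambda(\hat B_\fq)$ comes from $\Lambda(\hat A_\fp)$, and the norm of the uniformizer $b$ of $\hat B_\fq$ is a uniformizer of $\hat A_\fp$. It remains to apply (\ref{Projection}).
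\end{proof}

\begin{defn}[cf.\ \cite{Me}]
Let $F$ be a field. An element $\nu\in\Lambda(F)$ is {\it special} if $\nu=\mu\circ\lambda$ for some cocharacter $\lambda:\mathbb G_{m,F}\to G_F$.
\end{defn}

\begin{thm}[Cartan decomposition, {\cite[Thm.~1.3]{AHH}}]\label{Cartan}
Let $H$ be a reductive group scheme over a complete discrete valuation ring $A$ with uniformizer $\varpi$. Every element of $H(\Frac A)$ has the form $h_1\lambda(\varpi)h_2$, where $h_1,h_2\in H(A)$ and $\lambda:\mathbb G_{m,A}\to H$ is a cocharacter.
\end{thm}

\begin{cor}\label{ValSpecial}
Let $A$ be a complete discrete valuation ring with residue field $\kappa$. Then $v(\mu(G(\Frac A)))$ is the set of special elements of $\Lambda(\kappa)$.
\end{cor}

\begin{proof}
One has $v(\mu(h_1\lambda(\varpi)h_2))=\mu\circ\lambda_\kappa$. Moreover, every cocharacter of $G_\kappa$ lifts to a cocharacter of $G_A$ by \cite[Exp.~IX, 7.3]{SGA3}.
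\end{proof}

\section{A norm principle for special cocharacters}\label{SectPrinciple}

In this section all fields are extensions of $K$. We use the theorem of Raghunathan and Ramanathan in the following form.

\begin{thm}[{\cite[Prop.~2.2]{CTO}, \cite[Cor.~3.10]{Gi2}}]\label{Line}
Let $H$ be a connected reductive group over an infinite field $F$. A principal $H$-bundle over $F[t]$ which is trivial over $F(t)$ is trivial.
\end{thm}

\begin{lem}\label{Path}
Let $L=F(\theta)$ be a finite extension of $F$, let $f\in F[t]$ be the minimal polynomial of $\theta$, and let $\nu\in\Lambda(L)$ be special. Then there are $g\in G(F[t,1/f])$ and $c\in C(F)$ such that
\begin{equation}\label{PathEq}
\mu(g)=c\cdot N_{L(t)/F(t)}(\nu(t-\theta)).
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be the completion of $F[t]$ at $(f)$. Its residue field is $L$. By Corollary \ref{ValSpecial} there is a $\gamma\in G(A[1/f])$ with $v(\mu(\gamma))=\nu$. Patch the trivial $G$-bundles over $F[t,1/f]$ and over $A$ by means of $\gamma$ (see \cite[Lemma~2.2.11(b)]{BC}). The resulting bundle over $F[t]$ is trivial by Theorem \ref{Line}. This means that $\gamma=gh$ with $g\in G(F[t,1/f])$ and $h\in G(A)$.

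Thus $\mu(g)$ has valuation $\nu$ at $(f)$ and valuation zero at the other maximal ideals of $F[t]$. The norm in (\ref{PathEq}) has the same valuations, by Lemma \ref{ValNorm} for $F[t]\subset L[t]$ and $b=t-\theta$. So their quotient lies in $C(F[t])=C(F)$.
\end{proof}

\begin{prop}\label{NormPrinciple}
Let $L/F$ be a finite field extension and let $\nu\in\Lambda(L)$ be special. Then
\begin{itemize}
\item[\rm(i)] $\Tr_{L/F}\nu$ is special;
\item[\rm(ii)] $N_{L/F}(\nu(a))\in\mu(G(F))$ for every $a\in L^\times$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By transitivity we may assume that $L=F(\theta)$. Rewrite (\ref{PathEq}) as
$$\mu(g)=c\cdot(\Tr_{L/F}\nu)(t)\cdot N_{L(t)/F(t)}(\nu(1-\theta/t)).$$
The first and the last factors lie in $C(F[[1/t]])$. So the valuation of $\mu(g^{-1})$ with respect to $F[[1/t]]$ is $\Tr_{L/F}\nu$, which is therefore special by Corollary \ref{ValSpecial}.

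(ii) One has $N_{L/F}(\nu(a))=N_{F(a)/F}\big((\Tr_{L/F(a)}\nu)(a)\big)$. By (i) we may thus assume that $L=F(a)$. We may also assume that $a\neq1$. Put $\theta=a/(a-1)$. Then $\theta\neq0,1$ and $a=(0-\theta)/(1-\theta)$, so $L=F(\theta)$ and the minimal polynomial of $\theta$ does not vanish at $0$ or at $1$. Evaluating (\ref{PathEq}) at these two points gives
$$\mu\big(g(0)g(1)^{-1}\big)=N_{L/F}(\nu(a)).\qedhere$$
\end{proof}

\section{A moving lemma}\label{SectMoving}

\begin{lem}[Chow]\label{Chow}
Let $Y$ be a smooth quasi-projective $k$-scheme of pure dimension $d$, let $S\subset Y$ be a closed subset, and let $r+\dim S<d$. Then every $r$-cycle on $Y$ is rationally equivalent to a cycle whose support misses $S$.
\end{lem}

\begin{proof}
Call an $r$-cycle {\it movable} if it satisfies the conclusion. Movable cycles form a group.

Suppose first that $k$ is infinite. Let $Z\subset Y$ be an integral closed subscheme of dimension $r$. We prove that $[Z]$ is movable by noetherian induction on the closed set $Z\cap S$. If this set is empty, there is nothing to do. Otherwise choose a closed point $y$ in it. Embed $Y$ in a projective space, and let $\bar Y$ and $\bar Z$ be the closures. A general $(d+1)$-tuple of linear forms has the following properties.
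\begin{itemize}
\item[(a)] It has no common zero on $\bar Y$, and so defines a finite morphism $\pi:\bar Y\to\Pro^d$.
\item[(b)] The morphism $\pi$ is \'etale at $y$.
\item[(c)] One has $\pi(z)\neq\pi(s)$ whenever $z\in\bar Z(\bar k)$, $s\in S(\bar k)$ and $z\neq s$.
\end{itemize}
Indeed, vanishing at a given point is a condition of codimension $d+1$ on the tuple, whence (a). Property (b) is a non-empty open condition because $Y$ is smooth. For two distinct points, proportionality of the two vectors of values is a condition of codimension $d$. The pairs $(z,s)$ form a family of dimension at most $r+\dim S<d$, whence (c). As $k$ is infinite, such a tuple exists over $k$.

The morphism $\pi|_Y$ is flat, being quasi-finite between smooth schemes of pure dimension $d$. Let $V=\pi(\bar Z)$ with its reduced structure, and let $W=(\pi|_Y)^{-1}(V)$ scheme-theoretically. The cycle $[V]$ is rationally equivalent to a multiple of any $r$-plane in $\Pro^d$, and a general $r$-plane misses $\pi(S)$. By flat pull-back \cite[Thm.~1.7]{Fu}, the cycle $[W]$ is movable.

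By (b) and (c), the geometric fibre of the finite morphism $\bar Z\to V$ over $\pi(y)$ is one reduced point. By Nakayama's lemma this morphism is a closed embedding, hence an isomorphism, over a neighbourhood of $\pi(y)$. Thus both $Z$ and $W$ are \'etale over $V$ at $y$, and so the closed embedding $Z\subset W$ is an isomorphism near $y$. It follows that no component of the cycle $[W]-[Z]$ contains $y$. On the other hand, $W\cap S=Z\cap S$ as sets by (c). So each component of $[W]-[Z]$ meets $S$ in a proper subset of $Z\cap S$, and is movable by induction. Hence $[Z]$ is movable.

Now let $k$ be finite, let $\alpha$ be an $r$-cycle and let $\ell$ be a prime. The union of the extensions of $k$ of $\ell$-power degree is an infinite field. So $\alpha$ becomes movable over this union, and hence over an extension of some finite degree $\ell^e$. Pushing forward to $Y$, we see that $\ell^e\alpha$ is movable. Taking $\ell=2$ and $\ell=3$ shows that $\alpha$ is movable.
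\end{proof}

\begin{prop}\label{Generator}
Let $Y$ be a connected smooth projective $\cO$-scheme, and let $\fp\subset\cO$ be a height one prime with $Y(k(\fp))\neq\emptyset$. Then $\fp$ is generated by an element of the form
$$b=\prod_iN_{L_i/K}(a_i),$$
where each $L_i/K$ is a finite field extension with $Y(L_i)\neq\emptyset$, and $a_i\in L_i^\times$.
\end{prop}

\begin{proof}
After shrinking $X$ around $x_1,\dots,x_m$, extend $Y$ to a smooth projective morphism $q:Y_X\to X$ with $Y_X$ irreducible, say of dimension $d$. The set $S=q^{-1}(\{x_1,\dots,x_m\})$ has dimension $d-n$. Let $D\subset X$ be the closure of $\fp$, and let $Z\subset Y_X$ be the closure of a point of $Y(k(\fp))$. Then $Z\to D$ is birational, so $\dim Z=n-1$ and $q_*[Z]=[D]$.

Since $(n-1)+(d-n)<d$, Lemma \ref{Chow} gives an equality of cycles
$$[Z]=\alpha+\sum_i\Div(a_i).$$
Here the support of $\alpha$ misses $S$, and $a_i$ is a non-zero rational function on an $n$-dimensional integral closed subscheme $W_i\subset Y_X$. Put $L_i=k(W_i)$. By \cite[Prop.~1.4]{Fu}, the cycle $q_*\Div(a_i)$ equals $\Div(N_{L_i/K}(a_i))$ if $W_i$ dominates $X$, and is zero otherwise. Let $b$ be the product of these norms over the dominating $W_i$. Then $[D]=q_*\alpha+\Div(b)$.

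The image of the support of $\alpha$ is closed in $X$ and contains no $x_j$, so it misses $\Spec\cO$. Hence the divisor of $b$ on $\Spec\cO$ is $[\fp]$. Since $\cO$ is normal, $b$ generates $\fp$.
\end{proof}

\section{Proof of Theorem \ref{Approx}}\label{SectApprox}

The next lemma links Proposition \ref{Generator} to Proposition \ref{NormPrinciple}.

\begin{lem}\label{Flags}
There is a morphism of $\cO$-schemes $\varphi:\mathcal Y\to\Lambda$ such that
\begin{itemize}
\item[\rm(i)] the connected components of $\mathcal Y$ are smooth and projective over $\cO$;
\item[\rm(ii)] for every field $F$ over $\cO$, the image of $\mathcal Y(F)$ in $\Lambda(F)$ is the set of special elements.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Par$ be the scheme of all parabolic subgroups of $G$, including $G$ itself. It is smooth and projective over $\cO$ \cite[Exp.~XXVI, 3.5]{SGA3}. Let $P\subset G_{\Par}$ be the universal parabolic subgroup, $U$ its unipotent radical, and $T$ the radical of the reductive group scheme $P/U$. Thus $T$ is a torus over $\Par$. Set $\mathcal Y=\Hom_{\Par}(\Gm,T)$. The components of $\mathcal Y$ are finite \'etale over $\Par$, which gives (i).

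The morphism $\mu$ kills $U$, because $U$ lies in the derived group of $G_{\Par}$. So it induces a homomorphism $T\to C_{\Par}$, and composition with this homomorphism defines $\varphi$.

An $F$-point of $\mathcal Y$ is a parabolic subgroup $P'\subset G_F$ together with a central cocharacter of its reductive quotient. The group $P'$ has a Levi subgroup over $F$ \cite[Exp.~XXVI, 2.3]{SGA3}, so that cocharacter lifts to $G_F$. Hence the image of the point is special. Conversely, a cocharacter $\lambda$ of $G_F$ defines a parabolic subgroup $P(\lambda)$, of which the centralizer of $\lambda$ is a Levi subgroup. The pair $(P(\lambda),\lambda)$ is then an $F$-point of $\mathcal Y$ with image $\mu\circ\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Approx}]
We need a $g\in G(K)$ with $v_\fp(\mu(g))=v(\mu(g_\fp))$ for all $\fp$. The maps $v_\fp\circ\mu$ are homomorphisms, so we may treat one prime at a time. By Corollary \ref{ValSpecial} it suffices to prove the following: {\it given a height one prime $\fp$ and a special $\nu_0\in\Lambda(k(\fp))$, some $c\in\mu(G(K))$ has valuation $\nu_0$ at $\fp$ and valuation zero at all other height one primes.}

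Choose $y\in\mathcal Y(k(\fp))$ with $\varphi(y)=\nu_0$. Let $Y$ be the component of $\mathcal Y$ containing $y$, and let $\Spec\cO'$ be the component of $\Lambda$ containing $\varphi(Y)$. Denote by $\nu\in\Lambda(\cO')$ the inclusion of this component.

The ring $\cO'$ is a domain, finite \'etale over $\cO$; let $K'$ be its fraction field. Spreading out this cover, we see that $\cO'$ is again the semi-local ring of an irreducible $k$-smooth affine variety at finitely many closed points. Since $\cO'$ is finite \'etale over $\cO$, the scheme $Y$ is smooth and projective over $\cO'$. The point $\nu_0$ is an $\cO$-algebra map $\cO'\to k(\fp)$. Its kernel $\fq$ is a height one prime over $\fp$, and
$$k(\fq)=k(\fp),\qquad\nu_{k(\fq)}=\nu_0 .$$
Moreover, $y$ is a $k(\fq)$-point of the $\cO'$-scheme $Y$.

Apply Proposition \ref{Generator} to $\cO'$, $Y$ and $\fq$. It gives a generator $b=\prod_iN_{L_i/K'}(a_i)$ of $\fq$, where the $\cO'$-scheme $Y$ has a point over each $L_i$. The morphism $\varphi$ takes such a point to $\nu_{L_i}$, so $\nu_{L_i}$ is special by Lemma \ref{Flags}. Using (\ref{Projection}), set
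$$c=N_{K'/K}(\nu(b))=\prod_iN_{L_i/K}(\nu(a_i)).$$
The first expression and Lemma \ref{ValNorm} show that $c$ has the required valuations. The second expression and Proposition \ref{NormPrinciple}(ii) show that $c\in\mu(G(K))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Purity}]
Let $c$ belong to the left hand side. For each $\fp$ choose $g_\fp\in G(K)$ with $c\in\mu(g_\fp)C(\cO_\fp)$. Since $c\in C(\cO_\fp)$ for all but finitely many $\fp$, we may take $g_\fp=1$ for those primes. If $g$ is given by Theorem \ref{Approx}, then $c\,\mu(g)^{-1}\in C(\cO)$ by (\ref{Hartogs}). The opposite inclusion is clear.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SectMain}

We use two more known results.

\begin{thm}[\cite{Ni}; see also \cite{Gu}]\label{Nis}
Let $H$ be a reductive group scheme over a complete discrete valuation ring $A$. A principal $H$-bundle over $A$ which is trivial over $\Frac A$ is trivial.
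\end{thm}

\begin{thm}[{\cite[Cor.~1.8]{Gr}}]\label{Brauer}
For a regular noetherian domain $A$, the map $H^2_{\et}(A,\Gm)\to H^2_{\et}(\Frac A,\Gm)$ is injective.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $E$ be a right principal $G$-bundle over $\cO$ which is trivial over $K$.

We begin with the standard passage to a group scheme with simply connected derived group (compare \cite[Prop.~A.5.1]{Ce2}). The kernel $M$ of the central isogeny $G^{sc}\times\rad(G)\to G$ is finite of multiplicative type. So it embeds into a torus $Q=R_{A/\cO}(\mathbb G_{m,A})$ for some finite \'etale $\cO$-algebra $A$. With $M$ embedded diagonally, put
$$\tilde G=(G^{sc}\times\rad(G)\times Q)/M,\qquad C=(\rad(G)\times Q)/M .$$
Then $\tilde G$ is reductive, $C$ is a torus, and there are exact sequences
$$1\to Q\to\tilde G\to G\to1,\qquad 1\to G^{sc}\to\tilde G\xrightarrow{\ \mu\ }C\to1 .$$
The first one is central. The obstruction to lifting $E$ to $\tilde G$ lies in $H^2_{\et}(\cO,Q)=H^2_{\et}(A,\Gm)$. It vanishes over $K$, so it is zero by Theorem \ref{Brauer} applied to the factors of $A$. Let $\tilde E$ be a lift of $E$. The class of $\tilde E_K$ comes from $H^1_{\et}(K,Q)$, which is zero by Hilbert's Theorem 90. So there is a point $s\in\tilde E(K)$.

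For each height one prime $\fp$ choose $g_\fp\in\tilde G(\hat K_\fp)$ with $sg_\fp\in\tilde E(\hat\cO_\fp)$. This is possible by Theorem \ref{Nis}. As $s$ is defined over a dense open subset of $\Spec\cO$, we may take $g_\fp=1$ for all but finitely many $\fp$. Let $g\in\tilde G(K)$ be given by Theorem \ref{Approx} for $\mu:\tilde G\to C$.

Consider the principal $C$-bundle $\bar E=\tilde E/G^{sc}$ and the projection $\rho:\tilde E\to\bar E$. For every $\fp$ one has
$$\rho(sg)=\rho(s)\mu(g)\in\rho(sg_\fp)\cdot C(\hat\cO_\fp)\subset\bar E(\hat\cO_\fp).$$
Since $\bar E$ is affine, (\ref{Hartogs}) shows that $\rho(sg)$ extends to a section $\sigma\in\bar E(\cO)$. The scheme $\rho^{-1}(\sigma)$ is a principal $G^{sc}$-bundle over $\cO$. It induces $\tilde E$, and hence $E$. It is trivial over $K$ because it contains the point $sg$.

This proves the first assertion. The second follows, since a trivial bundle induces a trivial bundle.
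\end{proof}

\section{An example}\label{SectExample}

Let $\mathcal A$ be an Azumaya $\cO$-algebra and let $\mu:\mathrm{GL}_{1,\mathcal A}\to\Gm$ be the reduced norm. Here $\Lambda(F)=\mathbb Z$, and an integer is special over $F$ exactly when it is divisible by the index of $\mathcal A_F$. Let $\fp=\varpi\cO$, and let $e$ be the index of $\mathcal A_{k(\fp)}$. Theorem \ref{Approx} says that $\varpi^e$ is, up to a unit of $\cO$, a reduced norm from $\mathcal A_K$.

For $e=1$ the proof reads as follows. The Severi--Brauer scheme of $\mathcal A$ has a $k(\fp)$-point. Moving the closure of this point off the closed fibres expresses $\varpi$, up to a unit, as a product of norms from splitting fields of $\mathcal A_K$. Such norms are reduced norms.

\end{document}
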